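\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Sch}{\mathcal S}
\newcommand{\LL}{L^{\bm r,\kappa;\bm s,\rho}}
\newcommand{\MM}{\mathcal M_v^{\bm r,\kappa;\bm s,\rho}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Multilinear operators on modulation spaces]{A short proof of the
boundedness of multilinear pseudodifferential operators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Molahajloo, Okoudjou and Pfander bounded multilinear pseudodifferential
operators on weighted modulation spaces by iterated norms of the short-time
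Fourier transform of the symbol. We derive their theorem from Tonelli's theorem
and the inequality of arithmetic and geometric means. The argument uses no
convolution inequality and no induction, and it treats all orders of
integration at once.
\end{abstract}

\maketitle

\section{Introduction and motivation}

A symbol without any smoothness can still define a bounded operator if its
short-time Fourier transform is sufficiently integrable. For an $m$-linear
operator this transform has $2m+2$ variables, each of which may be given its own
exponent and its own place in the order of integration. The resulting
boundedness conditions look intricate. This note shows that they have a simple
meaning, from which a proof can be read off.

\subsection{Time-frequency analysis of pseudodifferential operators}
Sj\"ostrand \cite{Sj} proved $L^2$-boundedness for a class of rough symbols
which coincides with Feichtinger's modulation space $M^{\infty,1}$. The same
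symbols give bounded operators on every $M^{p,q}$, by a theorem of Gr\"ochenig
and Heil \cite{GH}. Other orders of integration were considered by Bishop
\cite{Bi} and by Molahajloo and Pfander \cite{MP}. The latter integrate over all
time variables first, which decouples the conditions on time from those on
frequency.

\subsection{Multilinear pseudodifferential operators}
A symbol $\sigma\in\Sch'(\RR^{(m+1)d})$ defines a continuous $m$-linear map
$T_\sigma:\Sch(\Rd)^m\to\Sch'(\Rd)$ by
\[
 T_\sigma\bm f(y)=\int_{\RR^{md}}e^{2\pi i y\cdot(\eta_1+\dots+\eta_m)}
 \sigma(y,\bm\eta)\,\widehat f_1(\eta_1)\cdots\widehat f_m(\eta_m)\,d\bm\eta ,
\]
where $\widehat f(\eta)=\int f(y)e^{-2\pi iy\cdot\eta}dy$ and integrals against
$\sigma$ are distributional. The study of these maps on modulation spaces goes
back to \cite{BO,BGHO}; for later work on Wiener amalgam spaces see \cite{GZ}.
Molahajloo, Okoudjou and Pfander \cite{MOP} carried the approach of \cite{MP}
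over to all $m$, allowing the time variables and the frequency variables to be
permuted among themselves. Here is a typical case of their result, in the
notation of Section~\ref{sec:2}.

\begin{theorem}[{\cite[Theorem 1.1]{MOP}}]\label{thm:model}
Let $\frac1{p_0}\le\frac1{p_1}+\frac1{p_2}$ and
$1+\frac1{q_3}\le\frac1{q_1}+\frac1{q_2}$, with all exponents in $[1,\infty]$. If
\[
 \int\sup_{\xi_1,\xi_2}\iint\sup_{t_0}|\mathcal V\sigma(\bm t,\bm\xi)|
 \,dt_1\,dt_2\,d\xi_3<\infty,
\]
then $T_\sigma$ has a bounded extension
$M^{p_1,q_1}\times M^{p_2,q_2}\to M^{p_0,q_3}$.
\end{theorem}

\subsection{Contributions}
We give a new proof of the general result, \cite[Theorem 3.4]{MOP}, which is
Theorem~\ref{thm:main} below. The original proof applies H\"older's inequality
for mixed norms and then Young's convolution inequality $2m$ times, inside nested
norms and with recursively defined exponents. Two further lemmas adapt this to
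permuted variables.

Instead we remove all mixed norms at the outset, by writing each function as a
product of powers of conditional densities. What remains is one ordinary
integral over time and one over frequency. Each integrand is a geometric mean of
functions whose integrals are visibly at most one. For $m=1$, for instance, the
time integrand involves densities $\pi_1(t_1)$, $u_0(t_0)$, $u_1(t_0-t_1)$ and a
conditional density $\pi_0$ of $t_0$ given $t_1$, and the whole estimate is the
identity
\[
 \pi_0^{a}\,\pi_1^{c}\,u_0^{1-b}\,u_1^{1-c+b-a}
 =(\pi_0\pi_1)^{a}(u_1\pi_1)^{b-a}(u_0\pi_1)^{c-b}(u_0u_1)^{1-c},
 \qquad 0\le a\le b\le c\le1 .
\]
For general $m$ the hypotheses of \cite{MOP} say that certain subintervals of
$(0,1]$ lie inside others, and these inclusions dictate the analogous identity.

Several ideas are borrowed. The symbol classes and the separation of time from
frequency come from \cite{MP,MOP}. Lemma~\ref{lem:matrix} is a known identity,
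see \cite{BGHO,GZ}, and we use it as Gr\"ochenig \cite{Gr06} does in the linear
case. The factorization in Lemma~\ref{lem:factor} is standard; for two variables
see, for example, \cite{CHV}. Regrouping an integrand as a geometric mean is the
textbook way to prove Young's inequality \cite[Section 4.2]{LL}. Reducing to
reciprocal exponents $0$ and $1$ is familiar from rank one Brascamp--Lieb
inequalities \cite[Section 5]{BCCT}, and doing so by a moving threshold is
familiar from combinatorial optimization \cite{Lo}. What is new, to our
knowledge, is the pair of decompositions in Lemmas~\ref{lem:time}
and~\ref{lem:freq}.

Our references to \cite{MOP} follow its arXiv version, whose Theorem 3.4 needs
two corrections. The hypothesis (B0) of \cite[Lemma 2.9]{MOP} was not carried
over to the theorem; we restore it as condition (5), which is empty for the
standard order of integration. Also, the weight condition contains a sign
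misprint; we use the form found in \cite[Theorem 4.1]{MOP}. Neither correction
costs generality, since both conditions are necessary.

\subsection{Outline}
Section~\ref{sec:2} contains the definitions and four lemmas, and
Section~\ref{sec:3} proves the theorem. Section~\ref{sec:4}, which the proof does
not use, recovers the bilinear results of \cite{MOP} and justifies the two
corrections.

\section{Symbol classes and Young type inequalities}\label{sec:2}

Exponents lie in $[1,\infty]$, primes denote conjugate exponents, and capital
letters denote reciprocals: $P_j=1/p_j$, $R_j=1/r_j$, and so on. We set $0^0=1$.

\subsection{Background on modulation spaces}
Let $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$. For $\lambda=(x,\xi)\in\RR^{2d}$ put
\[
 \varphi_\lambda(y)=e^{2\pi iy\cdot\xi}\varphi(y-x),\qquad
 Vf(\lambda)=\langle f,\varphi_\lambda\rangle,\qquad
 V^*H=\int H(\lambda)\varphi_\lambda\,d\lambda .
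\]
The norm of $L^{p,q}$ is the $L^p$ norm in $x$ followed by the $L^q$ norm in
$\xi$. The modulation space $M^{p,q}_w$ consists of the distributions $f$ with
$\|f\|_{M^{p,q}_w}=\|wVf\|_{L^{p,q}}<\infty$. As in \cite{MOP}, weights are
positive, continuous, and moderate with respect to a submultiplicative
function.\footnote{If that function grows faster than polynomially,
distributions in $M^{p,q}_w$ are understood as in \cite[Section 11.4]{Gr}. Our
windows are Gaussians, so the argument is unaffected.}
We use three standard facts, valid for all exponents.
\begin{itemize}
\item[(F1)] $\|V^*H\|_{M^{p,q}_w}\le C\|wH\|_{L^{p,q}}$ and $V^*Vf=f$. For
$f\in\Sch$ the integral $V^*Vf$ converges in $\Sch$
\cite[Section 11.2 and Proposition 11.3.2]{Gr}.
\item[(F2)] $M^{p,q}_w\subset M^{\tilde p,\tilde q}_w$ continuously if
$p\le\tilde p$ and $q\le\tilde q$ \cite[Theorem 12.2.2]{Gr}.
\item[(F3)] For measurable $H\ge0$, $\|H\|_{L^{p,q}}$ is the supremum of
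$\int HF$ over all $F\ge0$ with $\|F\|_{L^{p',q'}}\le1$ \cite{BP}.
\end{itemize}

\subsection{The symbol classes}
The time variables are $\bm t=(t_0,\dots,t_m)$ and the frequency variables are
$\bm\xi=(\xi_1,\dots,\xi_{m+1})$, with entries in $\Rd$. (In \cite{MOP}, $t_0$ and
$\xi_{m+1}$ are also called $x$ and $\nu$.) With the window
$\Phi(y,\bm\eta)=\varphi(y)\prod_{j=1}^m e^{-2\pi iy\cdot\eta_j}\varphi(\eta_j)$,
let $\mathcal V\sigma=\mathcal V_\Phi\sigma$ be given by
\begin{equation}\label{eq:stft}
\begin{split}
 \mathcal V\sigma(\bm t,\bm\xi)=\iint\sigma(y,\bm\eta)\,
 &\overline{\Phi(y-t_0,\eta_1-\xi_1,\dots,\eta_m-\xi_m)}\\
 &\times e^{2\pi i(t_1\cdot\eta_1+\dots+t_m\cdot\eta_m-y\cdot\xi_{m+1})}
 \,dy\,d\bm\eta .
\end{split}
\end{equation}
Fix permutations $\kappa$ of $\{0,\dots,m\}$ and $\rho$ of $\{1,\dots,m+1\}$. The
norm of $\LL$ takes the $L^{r_j}$ norm in $t_j$ and the $L^{s_j}$ norm in $\xi_j$,
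in the order
\[
 t_{\kappa(0)},\dots,t_{\kappa(m)},\ \xi_{\rho(1)},\dots,\xi_{\rho(m+1)},
\]
innermost first. We write $i\prec_\kappa j$ if $t_i$ precedes $t_j$ in this list,
and $i\prec_\rho j$ if $\xi_i$ precedes $\xi_j$. The class $\MM$ consists of the
symbols with $\|\sigma\|_{\MM}=\|v\,\mathcal V\sigma\|_{\LL}<\infty$. As usual,
another window $\Psi$ gives an equivalent norm, because
$|\mathcal V_\Phi\sigma|\le\|\Psi\|_2^{-2}\,
|\mathcal V_\Psi\sigma|*|\mathcal V_\Phi\Psi|$ \cite[Lemma 11.3.3]{Gr}.

Throughout, we use the measure preserving linear change of variables
\begin{equation}\label{eq:lambda}
 \lambda_0=(t_0,\ \xi_1+\dots+\xi_{m+1}),\qquad
 \lambda_j=(t_0-t_j,\ \xi_j),\quad j=1,\dots,m .
\end{equation}

\begin{lemma}\label{lem:matrix}
$|\langle T_\sigma(\varphi_{\lambda_1},\dots,\varphi_{\lambda_m}),
\varphi_{\lambda_0}\rangle|=|\mathcal V\sigma(\bm t,\bm\xi)|$.
\end{lemma}

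\begin{proof}
Since $\widehat{\varphi_{(x,\xi)}}(\eta)=e^{-2\pi ix\cdot(\eta-\xi)}\varphi(\eta-\xi)$,
the pairing on the left is the integral of $\sigma$ against
\[
 e^{-2\pi iy\cdot\xi_{m+1}}\varphi(y-t_0)
 \prod_{j=1}^m e^{2\pi i(y-t_0+t_j)\cdot(\eta_j-\xi_j)}\varphi(\eta_j-\xi_j).
\]
Multiplying by the constant $\prod_{j=1}^m e^{2\pi it_j\cdot\xi_j}$ gives
\eqref{eq:stft}.
\end{proof}

\subsection{Young type results}
Let $y_1,\dots,y_n$ be an ordered list of variables in $\Rd$. A \emph{chain} is a
family of measurable functions $\pi_1,\dots,\pi_n$ with values in $[0,\infty)$
such that $\pi_j$ depends only on $y_j$ and the later variables, and
$\int\pi_j\,dy_j\le1$ for all values of the later variables. For $n=1$ we speak
of a \emph{density}. By Tonelli's theorem, the product of a chain has integral at
most $1$.

\begin{lemma}\label{lem:factor}
Let $F(y_1,\dots,y_n)\ge0$ have iterated norm at most $1$, where the $L^{a_j}$
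norm is taken in $y_j$, starting with $y_1$. Then
$F\le\prod_j\pi_j^{1/a_j}$ almost everywhere for some chain $(\pi_j)$.
\end{lemma}

\begin{proof}
Let $N_0=F$ and $N_j=\|N_{j-1}\|_{L^{a_j}(dy_j)}$, so that $N_n\le1$. Put
$\pi_j=(N_{j-1}/N_j)^{a_j}$ if $a_j<\infty$ and $N_{j-1},N_j\in(0,\infty)$, and
$\pi_j=0$ otherwise. This is a chain. At almost every point where $F>0$, all $N_j$
lie in $(0,\infty)$ and $N_{j-1}/N_j\le\pi_j^{1/a_j}$. Multiply these
inequalities.
\end{proof}

The next two proofs rest on one observation. Suppose that for each
$\theta\in(0,1]$ we assign a function to each variable, and that these functions
form a chain in some order, which may depend on $\theta$. Suppose the assignment
is constant on finitely many intervals that partition $(0,1]$, with lengths
$\ell_i$, and let $\Pi_i$ be the product of the $i$th chain. The inequality of
arithmetic and geometric means gives
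\begin{equation}\label{eq:amgm}
 \int\prod_i\Pi_i^{\ell_i}\le\sum_i\ell_i\int\Pi_i\le1 .
\end{equation}
On the left, each function is raised to the total length of the set of $\theta$
for which it is used.

\begin{lemma}[Time]\label{lem:time}
Let $\pi_0,\dots,\pi_m$ be a chain in the variables $\bm t$ ordered by $\kappa$,
and let $u_0,\dots,u_m$ be densities. Let $\delta_0,\dots,\delta_m\ge0$ have sum
$\delta$ and satisfy $\delta_0=R_0$ and
\begin{equation}\label{eq:A}\tag{A}
 \sum_{i\preceq_\kappa j}\delta_i\le R_j,\qquad j=0,\dots,m .
\end{equation}
Then
\[
 \int\pi_0^{R_0}\,u_0(t_0)^{1-\delta}
 \prod_{j=1}^m\pi_j^{R_j}\,u_j(t_0-t_j)^{1-R_j+\delta_j}\,d\bm t\le1 .
\]
\end{lemma}

\begin{proof}
The intervals
$I_k=\big(\sum_{i\prec_\kappa k}\delta_i,\ \sum_{i\preceq_\kappa k}\delta_i\big]$
partition $(0,\delta]\subset(0,1]$. For $j,k\ge1$ assign
\[
 t_0\mapsto\begin{cases}
 \pi_0,&\theta\in I_0,\\
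 u_k(t_0-t_k),&\theta\in I_k,\\
 u_0(t_0),&\theta>\delta,\end{cases}
 \qquad\qquad
 t_j\mapsto\begin{cases}
 \pi_j,&\theta\le R_j,\\
 u_j(t_0-t_j),&\theta>R_j.\end{cases}
\]
Each function is used for a total length equal to its exponent. By
\eqref{eq:amgm}, it remains to find an order that makes the assignment a chain.

If $\theta>\delta$, move $t_0$ to the end of the list. If $\theta\in I_k$ with
$0\le k\le m$, then $k\succeq_\kappa0$, because \eqref{eq:A} for $j=0$ forces
$\delta_i=0$ for $i\prec_\kappa0$. For all $j\succeq_\kappa k$, \eqref{eq:A} gives
$\theta\le R_j$, so $t_j$ receives $\pi_j$. We therefore obtain a chain by moving
$t_0$ to the place just before $t_k$, or by keeping the order if $k=0$.
\end{proof}

\begin{lemma}[Frequency]\label{lem:freq}
Let $\tau_1,\dots,\tau_{m+1}$ be a chain in the variables $\bm\xi$ ordered by
$\rho$, and let $g_0,\dots,g_{m+1}$ be densities. Let
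$\eps_1,\dots,\eps_{m+1}\ge0$ have sum $\eps$ and satisfy
\begin{equation}\label{eq:B}\tag{B}
 \sum_{i\succeq_\rho j}\eps_i\le1-S_j,\qquad j=1,\dots,m+1 .
\end{equation}
Then
\[
 \int g_0(\xi_1+\dots+\xi_{m+1})^{\eps}
 \prod_{j=1}^{m+1}\tau_j^{S_j}\,g_j(\xi_j)^{1-S_j-\eps_j}\,d\bm\xi\le1 .
\]
\end{lemma}

\begin{proof}
The intervals
$J_k=\big(\sum_{i\succ_\rho k}\eps_i,\ \sum_{i\succeq_\rho k}\eps_i\big]$
partition $(0,\eps]$, and $J_k\subset(0,1-S_k]$ by \eqref{eq:B}. Assign
\[
 \xi_j\mapsto\begin{cases}
 \tau_j,&\theta>1-S_j,\\
 g_0(\xi_1+\dots+\xi_{m+1}),&\theta\in J_j,\\
 g_j(\xi_j),&\text{otherwise}.\end{cases}
\]
Again the lengths equal the exponents. If $\theta>\eps$, this is a chain in the
given order. If $\theta\in J_k$, then for all $j\prec_\rho k$, \eqref{eq:B} gives
$\theta\le1-S_j$, so $\xi_j$ receives $g_j(\xi_j)$. Thus $\xi_k$ occurs in no
function but its own, and we obtain a chain by moving $\xi_k$ to the front. Now
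apply \eqref{eq:amgm}.
\end{proof}

\section{Boundedness on modulation spaces}\label{sec:3}

\begin{proposition}\label{prop:main}
Let $\delta_j$ and $\eps_j$ be as in Lemmas~\ref{lem:time} and~\ref{lem:freq},
with $\eps_{m+1}=1-S_{m+1}$. Suppose that, for $j=1,\dots,m$,
\begin{equation}\label{eq:balanced}
 P_j=1-R_j+\delta_j,\quad Q_j=1-S_j-\eps_j,\quad
 P_0=\delta,\quad Q_{m+1}=1-\eps .
\end{equation}
Then for nonnegative measurable $K,F_0,\dots,F_m$,
\[
 \iint K(\bm t,\bm\xi)\prod_{j=0}^mF_j(\lambda_j)\,d\bm t\,d\bm\xi
 \le\|K\|_{\LL}\,\|F_0\|_{L^{p_0',q_{m+1}'}}\prod_{j=1}^m\|F_j\|_{L^{p_j,q_j}} .
\]
\end{proposition}

\begin{proof}
We may assume that all norms on the right equal $1$. By Lemma~\ref{lem:factor},
almost everywhere,
\begin{gather*}
 K\le\prod_{j=0}^m\pi_j^{R_j}\prod_{j=1}^{m+1}\tau_j^{S_j},\\
 F_0(y,\eta)\le u_0(y,\eta)^{1-\delta}g_0(\eta)^{\eps},\qquad
 F_j(y,\eta)\le u_j(y,\eta)^{P_j}g_j(\eta)^{Q_j}\quad(j\ge1).
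\end{gather*}
Here $(\tau_j)$ is a chain in $\bm\xi$, $(\pi_j)$ is a chain in $\bm t$ for each
fixed $\bm\xi$, and $g_j$ and $u_j(\cdot,\eta)$ are densities. Insert these
bounds. For fixed $\bm\xi$, the factors involving $\pi_j$ and $u_j$ have
$\bm t$-integral at most $1$ by Lemma~\ref{lem:time}. The remaining factors have
$\bm\xi$-integral at most $1$ by Lemma~\ref{lem:freq}, in which $g_{m+1}$ has
exponent $0$.
\end{proof}

We now state the theorem, keeping conditions (1)--(4) in their original form.

\begin{theorem}[{\cite[Theorem 3.4]{MOP}}]\label{thm:main}
Let $z=\kappa^{-1}(0)$ and $n=\rho^{-1}(m+1)$. Suppose that
$p_j\le\tilde p_j\le r_j'$ and $q_j,s_j'\le\tilde q_j$ for $j=1,\dots,m$, and that
\begin{enumerate}
\item $\displaystyle R_0+\tilde P_{\kappa(k+1)}
 +\sum_{\ell=z+1}^{k}\big(\tilde P_{\kappa(\ell)}+R_{\kappa(\ell)}\big)\le k-z+1$
 \quad for $k=z,\dots,m-1$;
\item $\displaystyle R_0
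 +\sum_{\ell=z+1}^{m}\big(\tilde P_{\kappa(\ell)}+R_{\kappa(\ell)}\big)\ge m-z+P_0$;
\item $\displaystyle S_{m+1}+\tilde Q_{\rho(k)}
 +\sum_{\ell=k+1}^{n-1}\big(\tilde Q_{\rho(\ell)}+S_{\rho(\ell)}\big)\ge n-k$
 \quad for $k=1,\dots,n-1$;
\item $\displaystyle S_{m+1}
 +\sum_{\ell=1}^{n-1}\big(\tilde Q_{\rho(\ell)}+S_{\rho(\ell)}\big)\ge n-1+Q_{m+1}$;
\item $q_{\rho(k)}\le s_{\rho(k)}'$ \quad for $k=n+1,\dots,m+1$.
\end{enumerate}
Let the weights satisfy, in the notation \eqref{eq:lambda},
\begin{equation}\label{eq:weights}
 w_0(\lambda_0)\le v(\bm t,\bm\xi)\,w_1(\lambda_1)\cdots w_m(\lambda_m).
\end{equation}
Then for every $\sigma\in\MM$, the operator $T_\sigma$ has a multilinear extension
$M^{p_1,q_1}_{w_1}\times\dots\times M^{p_m,q_m}_{w_m}\to M^{p_0,q_{m+1}}_{w_0}$
with
\begin{equation}\label{eq:main}
 \|T_\sigma\bm f\|_{M^{p_0,q_{m+1}}_{w_0}}
 \le C\,\|\sigma\|_{\MM}\prod_{j=1}^m\|f_j\|_{M^{p_j,q_j}_{w_j}},
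\end{equation}
where $C$ does not depend on $\sigma$ or $\bm f$.
\end{theorem}

\begin{proof}
\emph{The exponents.} The $\tilde p_j$ with $j\prec_\kappa0$ and the $\tilde q_j$
with $j\succ_\rho m+1$ do not occur in (1)--(4). So we may take them to be $r_j'$
and, by (5), $s_j'$. For $j=1,\dots,m$ put
\[
 \delta_j=\tilde P_j+R_j-1,\quad \eps_j=1-\tilde Q_j-S_j,\quad
 \delta_0=R_0,\quad \eps_{m+1}=1-S_{m+1}.
\]
These numbers are nonnegative, with $\delta_j=0$ for $j\prec_\kappa0$ and
$\eps_j=0$ for $j\succ_\rho m+1$. Condition (1) is \eqref{eq:A} for
$j=\kappa(k+1)$, condition (3) is \eqref{eq:B} for $j=\rho(k)$, and the other
cases of \eqref{eq:A} and \eqref{eq:B} are trivial. Conditions (2) and (4) read
$P_0\le\delta$ and $Q_{m+1}\le1-\eps$. By (F2), it suffices to prove the theorem
with $p_j,q_j$ raised to $\tilde p_j,\tilde q_j$ and with $p_0,q_{m+1}$ lowered to
$1/\delta$ and $1/(1-\eps)$, which lie in $[1,\infty]$. Thus we may assume
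\eqref{eq:balanced}.

\emph{The operator.} For $f_j\in M^{p_j,q_j}_{w_j}$ define
\[
 G\bm f(\lambda_0)=\int
 \langle T_\sigma(\varphi_{\lambda_1},\dots,\varphi_{\lambda_m}),
 \varphi_{\lambda_0}\rangle
 \prod_{j=1}^mVf_j(\lambda_j)\,d\lambda_1\cdots d\lambda_m ,
\]
and let $H(\lambda_0)$ be the integral of the absolute value of the integrand. Put
$K=v|\mathcal V\sigma|$ and $F_j=w_j|Vf_j|$ for $j\ge1$. By
Lemma~\ref{lem:matrix} and \eqref{eq:weights}, every $F_0\ge0$ satisfies
\[
 \int w_0HF_0\,d\lambda_0
 \le\iint K(\bm t,\bm\xi)\prod_{j=0}^mF_j(\lambda_j)\,d\bm t\,d\bm\xi .
\]
Proposition~\ref{prop:main} and (F3) now give
\[
 \|w_0H\|_{L^{p_0,q_{m+1}}}\le\|\sigma\|_{\MM}
 \prod_{j=1}^m\|f_j\|_{M^{p_j,q_j}_{w_j}} .
\]
Hence $G\bm f$ is defined almost everywhere, and by (F1) the multilinear map
$V^*G$ obeys the bound \eqref{eq:main}. For Schwartz functions, inserting
$f_j=V^*Vf_j$ into $\langle T_\sigma\bm f,\varphi_{\lambda_0}\rangle$ gives
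$V(T_\sigma\bm f)=G\bm f$, and so $T_\sigma\bm f=V^*G\bm f$. Therefore $V^*G$ is
the required extension.
\end{proof}

The extension is given by a formula, so infinite exponents, for which $\Sch$ is
not dense, need no separate treatment.

\section{Applications and complements}\label{sec:4}

\subsection{Bilinear pseudodifferential operators}
Condition \eqref{eq:A} makes it easy to eliminate the auxiliary exponents, for
any $m$.

\begin{corollary}\label{cor}
Suppose that $\Delta_j=P_j+R_j-1\ge0$ for $j=1,\dots,m$, that
\[
 D_k:=\max\Big\{R_0,\ P_0-\sum_{j\succ_\kappa k}\Delta_j\Big\}\le R_k
 \qquad\text{for all }k\succeq_\kappa0,
\]
and that {\rm(3)--(5)} hold with $\tilde q_j=\max\{q_j,s_j'\}$. If the weights
satisfy \eqref{eq:weights}, then the conclusion of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Let $\delta_j=0$ for $j\prec_\kappa0$, and determine the other $\delta_j$ by
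$\sum_{i\preceq_\kappa k}\delta_i=D_k$. Then $\delta_0=R_0$,
$0\le\delta_j\le\Delta_j$ for $j\ge1$, $\delta\ge P_0$, and \eqref{eq:A} holds. So
Theorem~\ref{thm:main} applies with $\tilde P_j=1-R_j+\delta_j$.
\end{proof}

For $m=2$, writing out these conditions for each $\kappa$ and $\rho$ gives the two
lists of \cite[Theorem 4.1]{MOP}, together with our condition (5). (The last entry
of the frequency list there belongs to $\rho=(2,1,3)$.)
Theorem~\ref{thm:model} is the unweighted case with identity permutations,
$\bm r=(\infty,1,1)$ and $\bm s=(\infty,\infty,1)$.

\subsection{Necessity of the two corrections}
Condition (5) does not follow from the other hypotheses. For example, they all
hold, and (5) fails, when $m=1$, $\kappa=(0,1)$, $\rho=(2,1)$, all time exponents
equal $2$ and all frequency exponents equal $\infty$. The next result shows that
the theorem is false for every choice of exponents that violates (5).

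\begin{proposition}
If \eqref{eq:main} holds for all Schwartz $\sigma,f_1,\dots,f_m$, with all weights
equal to $1$, then {\rm(5)} holds.
\end{proposition}

\begin{proof}
Let $j\succ_\rho m+1$. Choose a unit vector $\omega\in\Rd$ and a nonzero
$\psi\in\Sch$ with $\widehat\psi\ge0$ supported in $\{|\eta|<1/2\}$. Let
$\sigma_0(y,\bm\eta)=\varphi(y)\prod_i\widehat\psi(\eta_i)$ and
\[
 \sigma(y,\bm\eta)=\sum_{k=1}^Ne^{-2\pi iky\cdot\omega}
 \sigma_0(y,\eta_1,\dots,\eta_j-k\omega,\dots,\eta_m).
\]
Take $\widehat f_j=\sum_{k=1}^N\widehat\psi(\cdot-k\omega)$ and $f_i=\psi$ for
$i\ne j$. The translates of $\widehat\psi$ have disjoint supports, so
$T_\sigma\bm f=N\,T_{\sigma_0}(\psi,\dots,\psi)$, and this function is positive at
the origin.

The function $|\mathcal V\sigma_0|$ is bounded by a constant times a product of
copies of $h(y)=(1+|y|)^{-d-1}$, one for each variable. In the $k$th term of
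$\sigma$, this bound is translated by $k\omega$ in $\xi_j$ and by $-k\omega$ in
$\xi_{m+1}$. The norm in $\xi_{m+1}$ is taken before the norm in $\xi_j$, so the
triangle inequality in $\xi_{m+1}$ gives
\[
 \|\mathcal V\sigma\|_{\LL}
 \le C\Big\|\sum_{k=1}^Nh(\cdot-k\omega)\Big\|_{L^{s_j}}\le C'N^{S_j}.
\]
The last step holds because the sum is bounded uniformly in $N$ and has integral
$O(N)$. In the same way $\|f_j\|_{M^{p_j,q_j}}=O(N^{Q_j})$. Letting $N\to\infty$
in \eqref{eq:main} gives $1\le S_j+Q_j$, that is, $q_j\le s_j'$.
\end{proof}

\begin{remark}
In \cite[Theorem 3.4]{MOP}, condition \eqref{eq:weights} is printed with
$-\xi_1,\dots,-\xi_m$ in the argument of $v$. However, \eqref{eq:main} itself
implies \eqref{eq:weights} up to a constant factor. To see this, fix
$(\bm t,\bm\xi)$, take $f_j=\varphi_{\lambda_j}$, and let $\sigma$ be the
translated and modulated copy of $\Phi$ against which symbols are tested in
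\eqref{eq:stft}. Since the weights are moderate, the right side of \eqref{eq:main}
is at most $Cv(\bm t,\bm\xi)\prod_{j\ge1}w_j(\lambda_j)$. Lemma~\ref{lem:matrix}
gives $|V(T_\sigma\bm f)(\lambda_0)|=\|\Phi\|_2^2=1$, so by (F2) the left side is
at least $c\,w_0(\lambda_0)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BP} A.~Benedek and R.~Panzone, \emph{The spaces $L^P$, with mixed norm},
Duke Math. J. \textbf{28} (1961), 301--324.

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao, \emph{The
Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct.
Anal. \textbf{17} (2008), 1343--1415.

\bibitem{BGHO} \'A.~B\'enyi, K.~Gr\"ochenig, C.~Heil and K.~Okoudjou,
\emph{Modulation spaces and a class of bounded multilinear pseudodifferential
operators}, J. Operator Theory \textbf{54} (2005), 387--399.

\bibitem{BO} \'A.~B\'enyi and K.~Okoudjou, \emph{Bilinear pseudodifferential
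operators on modulation spaces}, J. Fourier Anal. Appl. \textbf{10} (2004),
301--313.

\bibitem{Bi} S.~Bishop, \emph{Mixed modulation spaces and their application to
pseudodifferential operators}, J. Math. Anal. Appl. \textbf{363} (2010), 255--264.

\bibitem{CHV} A.~Carbery, T.~S.~H\"anninen and S.~I.~Valdimarsson,
\emph{Multilinear duality and factorisation for Brascamp--Lieb-type inequalities
with applications}, arXiv:1809.02449.

\bibitem{Gr} K.~Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis},
Birkh\"auser, Boston, 2001.

\bibitem{Gr06} K.~Gr\"ochenig, \emph{Time-frequency analysis of Sj\"ostrand's
class}, Rev. Mat. Iberoam. \textbf{22} (2006), 703--724.

\bibitem{GH} K.~Gr\"ochenig and C.~Heil, \emph{Modulation spaces and
pseudodifferential operators}, Integral Equations Operator Theory \textbf{34}
(1999), 439--457.

\bibitem{GZ} W.~Guo and G.~Zhao, \emph{Characterization of boundedness on Wiener
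amalgam spaces of multilinear Rihaczek distributions}, arXiv:2201.06434.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc.,
Providence, 2001.

\bibitem{Lo} L.~Lov\'asz, \emph{Submodular functions and convexity}, in:
Mathematical Programming: The State of the Art, Springer, Berlin, 1983, 235--257.

\bibitem{MOP} S.~Molahajloo, K.~A.~Okoudjou and G.~E.~Pfander, \emph{Boundedness
of multilinear pseudo-differential operators on modulation spaces}, J. Fourier
Anal. Appl. \textbf{22} (2016), 1381--1415; arXiv:1502.03317.

\bibitem{MP} S.~Molahajloo and G.~E.~Pfander, \emph{Boundedness of
pseudo-differential operators on $L^p$, Sobolev, and modulation spaces}, Math.
Model. Nat. Phenom. \textbf{8} (2013), 175--192.

\bibitem{Sj} J.~Sj\"ostrand, \emph{An algebra of pseudodifferential operators},
Math. Res. Lett. \textbf{1} (1994), 185--192.

\end{thebibliography}

\end{document}
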